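\documentclass[reqno]{amsart}
\usepackage{amsmath,amsfonts,amssymb}

\theoremstyle{plain}
\newtheorem{prob}{Problem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\HH}{\mathcal H}
\newcommand{\CC}{\mathcal C}
\newcommand{\LL}{\mathcal L}
\newcommand{\KK}{\mathcal K}
\newcommand{\MM}{\mathcal M}
\newcommand{\NN}{\mathcal N}
\newcommand{\PP}{\mathcal P}
\newcommand{\YY}{\mathcal Y}
\newcommand{\EV}{{\bf V}}
\newcommand{\ET}{{\bf T}}
\newcommand{\EA}{{\bf A}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\numberwithin{equation}{section}

\begin{document}

\title[Optimal Non-Linear Models for Data Distributions]
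{Optimal Non-Linear Models for Data Distributions and Arbitrary Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Unions of subspaces, Shift-invariant spaces, Unitary representations}
\subjclass[2020]{Primary 41A65; Secondary 22D10, 42C15, 46L10}

\begin{abstract}
Given a distribution of data in a Hilbert space, we study the existence of a
union of $l$ subspaces, taken from a prescribed class, that minimizes the mean
of a function $\rho$ of the squared distance to the data. We show that
existence for one subspace implies existence for any number of subspaces. This
extends a theorem of Aldroubi, Cabrelli and Molter from finite sets and least
squares to general measures and losses. We then consider the invariant
subspaces with at most $n$ generators of a unitary representation of an
arbitrary group. For finite data an optimal union always exists, which answers
a question of Aldroubi and Tessera. It exists for every distribution if and
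only if $\rho$ is concave or the continuous part of the representation has $n$
generators. In particular, for the mean $p$-th power of the distance, optimal
unions of shift-invariant spaces in $L^2(\R^d)$ exist for every distribution
exactly when $p\le2$.
\end{abstract}

\maketitle

\section{Introduction}

Sampling in a union of subspaces \cite{LD08} requires a signal model
$V_1\cup\dots\cup V_l$, and in practice this model has to be learned from
examples. Aldroubi, Cabrelli and Molter \cite{ACM08} proposed to choose it by
minimizing
\begin{equation}\label{old}
\sum_{i=1}^m\min_{1\le j\le l}d^2(f_i,V_j),
\end{equation}
where $f_1,\dots,f_m$ are vectors of a Hilbert space $\HH$ and the $V_j$ range
over a class $\CC$ of closed subspaces. The class is said to have the Minimal
Approximation Property (MAP) if the minimum always exists for $l=1$. Their main
theorem \cite[Theorem 2.2]{ACM08} says that the minimum then exists for every
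$l$. Its proof rests on the fact that a finite set has finitely many
partitions.

This result leaves two questions. The first is to decide which classes have the
MAP. The central example is the class of shift-invariant spaces with at most
$n$ generators \cite{ACHM07}. Aldroubi and Tessera \cite{AT11} gave geometric
characterizations of the MAP. They also asked whether it holds for the class
$\LL_n$ of invariant subspaces with at most $n$ generators of a unitary
representation of a locally compact, $\sigma$-compact group, and they treated
abelian groups. Barbieri, Cabrelli, Hern\'andez and Molter proved the MAP for a
family of semidirect products that contains the split crystallographic groups
\cite{BCHM20a}, and for certain time-frequency lattices \cite{BCHM20b}.
Multiplicatively invariant spaces are treated in \cite{CMP16}, and classes with
further constraints in \cite{CM16,BCHM23}. The proofs for these particular
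classes go through a decomposition of $\HH$ into fibers over an abelian
algebra.

The second question concerns the data and the error. The examples $f_i$ are
usually drawn from a distribution $\mu$, and the model is meant to describe
$\mu$ itself. Moreover, the square of the distance is often replaced by a
function that is less sensitive to outliers, or by one that penalizes large
errors more heavily. One is then led to the expression
\begin{equation}\label{new}
e(\mu,\EV)=\int_{\HH}\min_{1\le j\le l}\rho\big(d^2(f,V_j)\big)\,d\mu(f),
\qquad \EV=(V_1,\dots,V_l),
\end{equation}
where $\rho$ is continuous and non-decreasing. In this direction, Cuenya, Levis
and Rodriguez \cite{CLR13} extended the theory for subspaces of bounded
dimension to countable data in a broad class of normed spaces. Cuenya and Levis
\cite{CL15} studied general classes for finite data in reflexive spaces.

In this paper we extend the theorem of \cite{ACM08} to \eqref{new}, and we
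settle both questions for the class $\LL_n$ of any unitary representation of
any group on a separable complex Hilbert space. Let $\HH_c$ be the orthogonal
complement of the span of all irreducible subspaces. Our main result,
Theorem~\ref{main}, says that for each $n$ and each $l$:
\begin{quote}
{\em An optimal union of $l$ spaces of $\LL_n$ exists for every finite data set
and every $\rho$. It exists for every distribution $\mu$ if and only if $\rho$
is concave or $\HH_c$ has $n$ generators.}
\end{quote}
The first assertion, with $\rho(t)=t$ and $l=1$, answers the question of
\cite{AT11}. To our knowledge the second one is new even for shift-invariant
spaces. It shows that for infinite data the least squares error lies exactly on
the boundary of the set of errors for which optimal models always exist.

\subsection{Organization and Contribution}
In Section~\ref{abstract} we state the minimization of \eqref{new} as
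Problem~\ref{problem} and reduce it to the case $l=1$. We combine the passage
between partitions and subspaces from \cite{ACM08} with the use of weak limits
of projections from \cite{AT11}.

In Section~\ref{group} we state the main theorem and prove its existence
assertions. We place $\LL_n$ in a compact convex set defined by trace
inequalities, and show that the extreme points of this set belong to $\LL_n$.
For matrices this is the familiar convex form of Ky Fan's principle
\cite{OW92}, and extreme points under majorization with respect to one trace
are studied in \cite{HS20}. For finite data we adapt Lindenstrauss's proof of
Lyapunov's convexity theorem \cite{Lin66}, a method developed for operator
algebras by Akemann and Anderson \cite{AA91}.

In Section~\ref{nonexistence} we construct data without an optimal model in all
the remaining cases. In Section~\ref{models} we apply the theorem to
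shift-invariant spaces and to other signal models.

\section{The Abstract Case for Data Distributions}\label{abstract}

Let $\HH$ be a separable Hilbert space, which in this section may be real or
complex. A {\em loss} is a continuous non-decreasing function
$\rho:[0,\infty)\to[0,\infty)$ with $\rho(0)=0$. A {\em data measure} for
$\rho$ is a finite Borel measure $\mu$ on $\HH$ with
$\int\rho(\|f\|^2)\,d\mu(f)<\infty$. Let $\CC$ be a non-empty class of closed
subspaces. Following \cite{ACM08}, we call the elements of $\CC^l$
{\em bundles}.

\begin{prob}\label{problem}
Given a loss $\rho$, a data measure $\mu$ and $l\ge1$, find $\EV_0\in\CC^l$
such that
$$e(\mu,\EV_0)=\inf\{e(\mu,\EV):\EV\in\CC^l\}.$$
\end{prob}

We identify a closed subspace with its orthogonal projection. Then $\CC$ is a
subset of $\PP=\{T:0\le T\le I\}$. We give $\PP$ the weak operator topology, in
which it is compact and metrizable. Closures and limits of operators refer to
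this topology unless we say otherwise. For $T\in\PP$ and
$\ET=(T_1,\dots,T_l)\in\PP^l$ set
$$D(f,T)=\ip{(I-T)f}{f},\qquad D(f,\ET)=\min_{1\le j\le l}D(f,T_j).$$
For a subspace $V$ we have $D(f,V)=d^2(f,V)$. Hence the formula
$$e(\mu,\ET)=\int\rho(D(f,\ET))\,d\mu(f)$$
extends \eqref{new} to $\PP^l$. By dominated convergence, $e(\mu,\cdot)$ is
continuous. Note also that $D(f,T)=0$ if and only if $Tf=f$, and that
\begin{equation}\label{lip}
|D(f,T)-D(g,T)|\le(\|f\|+\|g\|)\,\|f-g\|.
\end{equation}
In particular, if $T_k\to T$, then $D(\cdot,T_k)\to D(\cdot,T)$ uniformly on
compact sets.

\begin{definition}
The class $\CC$ has the {\em MAP for $(\mu,\rho)$} if, for every Borel set
$A\subset\HH$, some $V\in\CC$ minimizes $\int_A\rho(d^2(f,V))\,d\mu(f)$ over
$\CC$. Such a $V$ is called {\em optimal for $A$}.
\end{definition}

A {\em partition} is a sequence $\EA=(A_1,\dots,A_l)$ of disjoint Borel sets,
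possibly empty, whose union is $\HH$. Put
$$\Gamma(\EA,\ET)=\sum_{j=1}^l\int_{A_j}\rho(D(f,T_j))\,d\mu(f).$$
We say that $\EA$ is a {\em best partition} for $\ET$ if $D(f,T_j)=D(f,\ET)$
whenever $f\in A_j$. One is obtained by assigning each $f$ to the first index
at which the minimum is reached. Clearly
\begin{equation}\label{eGamma}
e(\mu,\ET)\le\Gamma(\EA,\ET),\quad
\text{with equality if $\EA$ is a best partition for $\ET$.}
\end{equation}
A pair consisting of a partition and a bundle is {\em $\Gamma$-minimal} if it
minimizes $\Gamma$ among all such pairs.

There are now infinitely many partitions, so the existence of a
$\Gamma$-minimal pair is not evident. We will take the partition determined by
a limit of bundles, even though this limit need not consist of projections.

\begin{lemma}\label{step}
Assume that $\CC$ has the MAP for $(\mu,\rho)$. For each
$\ET\in(\overline{\CC})^l$ there is $\EV\in\CC^l$ with
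$e(\mu,\EV)\le e(\mu,\ET)$.
\end{lemma}

\begin{proof}
Let $\EA$ be a best partition for $\ET$, and let $V_j\in\CC$ be optimal for
$A_j$. The function $T\mapsto\int_{A_j}\rho(D(f,T))\,d\mu(f)$ is continuous, so
$V_j$ also minimizes it over $\overline{\CC}$. By \eqref{eGamma},
$$e(\mu,\EV)\le\Gamma(\EA,\EV)\le\Gamma(\EA,\ET)=e(\mu,\ET).\qedhere$$
\end{proof}

\begin{theorem}\label{transfer}
Assume that $\CC$ has the MAP for $(\mu,\rho)$, and let $l\ge1$. Then
\begin{enumerate}
\item Problem~\ref{problem} has a solution.
\item If $(\EA,\EV)$ is $\Gamma$-minimal, then $\EV$ is a solution.
\item If $\EV$ is a solution and $\EA$ is a best partition for $\EV$, then
$(\EA,\EV)$ is $\Gamma$-minimal, and each $V_j$ is optimal for $A_j$.
\end{enumerate}
\end{theorem}

Thus, within any family of data measures that is closed under restriction to
Borel sets, Problem~\ref{problem} is always solvable for every $l$ if and only
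if it is always solvable for $l=1$. Counting measures of finite sets and
$\rho(t)=t$ give \cite[Theorem 2.2]{ACM08}.

\begin{proof}
The continuous function $e(\mu,\cdot)$ has a minimizer on the compact set
$(\overline{\CC})^l$. Applying Lemma~\ref{step} to it gives (1). By
\eqref{eGamma}, $e(\mu,\EV)=\min_{\EA}\Gamma(\EA,\EV)$. This gives (2) and the
first assertion of (3). If some $V_j$ were not optimal for $A_j$, replacing it
by an optimal subspace would decrease $\Gamma$.
\end{proof}

\begin{remark}
The proof uses only that $\CC$ is a subset of $\PP$. It therefore covers a
non-separable $\HH$ when $\mu$ is carried by a separable closed subspace: one
replaces each projection by its compression to that subspace.
\end{remark}

\section{The Group-Invariant Case}\label{group}

From now on $\HH\neq\{0\}$ is a separable complex Hilbert space and $\pi$ is a
unitary representation of a group $G$ on $\HH$. No topology on $G$ is needed.
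We write
$$S(\varphi_1,\dots,\varphi_n)=\overline{\operatorname{span}}\,
\{\pi(\gamma)\varphi_i:\gamma\in G,\ 1\le i\le n\},$$
and denote by $\LL_n$ the class of all these spaces. Some generators may be
zero. The {\em discrete part} $\HH_d$ is the closed span of the irreducible
invariant subspaces, and the {\em continuous part} is $\HH_c=\HH_d^\perp$.
Besides \eqref{new} we consider the worst-case error on a non-empty compact set
$X\subset\HH$,
$$e_\infty(X,\EV)=\sup_{f\in X}D(f,\EV).$$

\begin{theorem}\label{main}
Let $n,l\ge1$, let $\rho$ be a loss, and let $\CC=\LL_n$.
\begin{enumerate}
\item Problem~\ref{problem} has a solution for every data measure carried by a
finite dimensional subspace. In particular, $\LL_n$ has the MAP.
\item The following are equivalent:
\begin{enumerate}
\item[(a)] Problem~\ref{problem} has a solution for every data measure;
\item[(b)] Problem~\ref{problem} has a solution for every probability measure
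whose support is compact and countable;
\item[(c)] $\rho$ is concave, or $\HH_c\in\LL_n$.
\end{enumerate}
\item The error $e_\infty(X,\cdot)$ attains its infimum on $\LL_n^l$ for every
finite $X$. It does so for every compact $X$ if and only if $\HH_c\in\LL_n$.
\end{enumerate}
\end{theorem}

\subsection{Invariant Spaces and Projections}\label{facts}
Consider the von Neumann algebras $\NN=\pi(G)'$ and $\MM=\pi(G)''$. The
invariant subspaces are the projections of $\NN$, and
$S(\varphi_1,\dots,\varphi_n)$ is the closure of $\sum_i\MM\varphi_i$. The
irreducible subspaces are the minimal projections of $\NN$. The projections
$Z_d$ and $Z_c$ onto $\HH_d$ and $\HH_c$ are central. The algebra $\NN Z_d$ is
a direct sum of type I factors, and $\NN Z_c$ has no minimal projections.

For projections in a von Neumann algebra, $P\sim Q$ means that $P=v^*v$ and
$Q=vv^*$ for some $v$ in the algebra, and $P\precsim Q$ means that
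$P\sim Q'\le Q$ for some $Q'$. We write $z(P)$ for the smallest central
projection above $P$. A projection $Q\in\NN$ is {\em abelian} if $Q\NN Q$ is
commutative. We will use the following standard facts about a von Neumann
algebra on a separable space (see \cite[Chapters 6--8]{KR86}).

\begin{enumerate}
\item[(F1)] For any $P,Q$ there is a central projection $C$ with
$PC\precsim QC$ and $Q(I-C)\precsim P(I-C)$. If $z(P)z(Q)\ne0$, then $P$ and
$Q$ have non-zero equivalent subprojections. In particular, a non-commutative
algebra contains two non-zero orthogonal equivalent projections.
\item[(F2)] For any $P$ there is a central projection $C$ such that $PC$ is
finite and $P(I-C)$ is properly infinite or zero. If $z(Q)\le z(P)$, and either
$P$ is properly infinite or $Q$ is abelian, then $Q\precsim P$.
\item[(F3)] A finite algebra has a faithful normal finite trace.
\item[(F4)] If the algebra has a separating vector, then every normal positive
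functional has the form $x\mapsto\ip{x\xi}{\xi}$.
\end{enumerate}

The first lemma uses this comparison theory to express the number of generators
through linear inequalities.

\begin{lemma}\label{gen}
There exist $E\in\LL_n$ with $z(E)=I$, a central projection $Z$, and a faithful
normal trace $\tau$ on $\NN Z$ with $\tau(EZ)<\infty$, such that for a
projection $P\in\NN$ the following are equivalent:
\begin{enumerate}
\item[(i)] $P\in\LL_n$;
\item[(ii)] $P\precsim E$;
\item[(iii)] $\tau(PC)\le\tau(EC)$ for every central projection $C\le Z$.
\end{enumerate}
The trace $\tau$ may take the value $\infty$, and it is lower semicontinuous on
$\PP\cap\NN Z$.
\end{lemma}

\begin{proof}
Let $\Theta$ be the GNS representation of a faithful normal state of $\MM$. It
is faithful and normal, it acts on a separable space, and it has a cyclic and
separating vector. Let $\Theta_n$ be the sum of $n$ copies of $\Theta$, acting
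on $\HH'$. Let $\widetilde\NN$ be the commutant of
$\{x\oplus\Theta_n(x):x\in\MM\}$, and let $J,J'\in\widetilde\NN$ be the
projections onto $\HH$ and $\HH'$. Then $\NN=J\widetilde\NN J$.

We claim that $P\in\LL_n$ if and only if $P\precsim J'$. Given $f\in\HH$, (F4)
gives $\xi$ with $\ip{xf}{f}=\ip{\Theta(x)\xi}{\xi}$ for $x\in\MM$. Hence
$xf\mapsto\Theta(x)\xi$ extends to an intertwining isometry on $S(f)$. A space
$S(\varphi_1,\dots,\varphi_n)$ is the orthogonal sum of the spaces $S(f_i)$,
where $f_i$ is the component of $\varphi_i$ orthogonal to
$S(\varphi_1,\dots,\varphi_{i-1})$. So it has an intertwining isometry into
$\HH'$. Conversely, the adjoint of an intertwining isometry $P\HH\to\HH'$ maps
$n$ generators of $\HH'$ to generators of $P\HH$. This proves the claim.

By (F1) there is a central projection $\widetilde C$ of $\widetilde\NN$ with
$J\widetilde C\precsim J'\widetilde C$ and
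$J'(I-\widetilde C)\sim W\le J(I-\widetilde C)$. Set $E=J\widetilde C+W\in\NN$.
Then $E\precsim J'$. If $P\le J$ and $P\precsim J'$, then
$P\widetilde C\le J\widetilde C$ and $P(I-\widetilde C)\precsim W$, so
$P\precsim E$. Thus (i) and (ii) are equivalent. Since $S(f)\precsim E$ for
every $f$, we have $z(E)=I$.

Use (F2) to choose a central projection $Z\in\NN$ with $EZ$ finite and $E(I-Z)$
properly infinite or zero. Let $\tau_0$ be a faithful normal finite trace on
$EZ\NN EZ$. By (F1) and a maximality argument there are partial isometries
$v_i\in\NN$ with $v_1=EZ$, $v_i^*v_i\le EZ$ and $\sum_iv_iv_i^*=Z$. Then
$\tau(x)=\sum_i\tau_0(v_i^*xv_i)$ is a faithful normal trace on $\NN Z$ with
$\tau(EZ)<\infty$. It is lower semicontinuous because it is a sum of normal
positive functionals.

It is clear that (ii) implies (iii). Assume (iii). By (F2),
$P(I-Z)\precsim E(I-Z)$. By (F1) there is a central $C\le Z$ with
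$P(Z-C)\precsim E(Z-C)$ and $EC\sim P'\le PC$. Since
$\tau(PC-P')=\tau(PC)-\tau(EC)\le0$, we have $PC=P'\sim EC$. Adding the three
pieces gives (ii).
\end{proof}

As usual, $\tau$ is extended linearly to the ideal spanned by the positive
elements of finite trace.

\subsection{A Convex Relaxation}
Define
$$\KK=\{T\in\PP\cap\NN:\ \tau(TC)\le\tau(EC)
\text{ for every central projection }C\le Z\}.$$
By Lemma~\ref{gen}, $\KK$ is convex and compact, and its projections are
exactly the elements of $\LL_n$. Two properties follow at once from the
definition. If $T\in\KK$, $T'\in\NN$ and $0\le T'\le T$, then $T'\in\KK$. If
$T_1,T_2\in\KK$, then $T_1Z_c+T_2Z_d\in\KK$.

\begin{lemma}\label{perturb}
Suppose that $T\in\KK$ is not a projection. Then there are $\delta>0$ and a
non-zero real vector space $\YY$ of self-adjoint elements of $\NN$ such that
$$T+Y\in\KK\quad\text{for all }Y\in\YY\text{ with }\|Y\|\le\delta.$$
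If $T=TZ_c$, then $\YY$ can be taken infinite dimensional and contained in
$\NN Z_c$.
\end{lemma}

\begin{proof}
Let $P$, $Q$ and $Q_\delta$ be the spectral projections of $T$ for the sets
$\{1\}$, $(0,1)$ and $[\delta,1-\delta]$, where $0<\delta<1/2$. Then $Q_\delta$
increases to $Q\neq0$ as $\delta$ decreases to $0$. For self-adjoint
$Y\in Q_\delta\NN Q_\delta$ with $\|Y\|\le\delta$ we have
\begin{equation}\label{room}
0\le T+Y\le P+Q.
\end{equation}

Suppose first that some $Q_\delta$ is not abelian. By (F1) there is a non-zero
partial isometry $v\in Q_\delta\NN Q_\delta$ such that $q=v^*v$ is orthogonal
to $vv^*$. Let
$$\YY=\{x-vxv^*:\ x=x^*\in q\NN q\}.$$
Since $\tau(Q_\delta Z)\le\delta^{-1}\tau(TZ)<\infty$, the trace property gives
$\tau(YC)=0$ for all $Y\in\YY$ and all central $C\le Z$. Together with
\eqref{room}, this shows that $\YY$ has the required property.

Suppose now that every $Q_\delta$ is abelian. Then $Q$ is abelian, because
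$Q_\delta xQ_\delta\to QxQ$ strongly and boundedly for each $x\in\NN$. We show
that $P+Q\in\KK$. As $P\le T$, we have $P\in\LL_n$, so $PZ\sim P'\le EZ$. Put
$R=EZ-P'$. For central $C\le Z$,
$$\tau(TQC)=\tau(TC)-\tau(PC)\le\tau(RC).$$
For $C=Z-z(R)$ this gives $TQC=0$. Since $T$ is injective on $Q\HH$, we get
$QC=0$, that is, $z(QZ)\le z(R)$. By (F2), $QZ\precsim R$. Hence
$(P+Q)Z\precsim P'+R=EZ$, and $P+Q\in\KK$. Now choose $\delta$ with
$q=Q_\delta\ne0$, and let $\YY$ be the self-adjoint part of $q\NN q$. The
required property follows from \eqref{room}.

In both cases $\YY$ lies in $Q\NN Q$ and is isomorphic to the self-adjoint part
of $q\NN q$. If $T=TZ_c$, then $q\le Q\le Z_c$. So $q\NN q$ has no minimal
projections and is infinite dimensional.
\end{proof}

\begin{lemma}\label{round}\
\begin{enumerate}
\item Every extreme point of $\KK$ belongs to $\LL_n$.
\item Let $T\in\KK$ with $T=TZ_c$, and let $W\subset\HH$ be a finite
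dimensional subspace. There is $P\in\LL_n$ with $P\le Z_c$ and
$\ip{Pf}{f}=\ip{Tf}{f}$ for all $f\in W$. In particular,
$T\in\overline{\LL_n}$.
\item If $T\in\overline{\LL_n}$, there is $P\in\LL_n$ with $TZ_d\le P\le Z_d$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) is immediate from Lemma~\ref{perturb}.

For (2), consider
$$\KK'=\{T'\in\KK:\ T'=T'Z_c,\ \ip{T'f}{f}=\ip{Tf}{f}\text{ for all }f\in W\}.$$
This set is non-empty, compact and convex, so it has an extreme point $P$.
Suppose that $P$ is not a projection, and take the infinite dimensional space
$\YY$ given by Lemma~\ref{perturb} for $P$. Compression to $W$ is a linear map
from $\YY$ to a finite dimensional space. So its kernel contains some $Y$ with
$0<\|Y\|\le\delta$. Then $P\pm Y\in\KK'$, a contradiction. The last assertion
follows by letting $W$ run through an increasing sequence with dense union.

For (3), write $Z_d=\sum_iC_i$, where the $C_i$ are central and $\NN C_i$ is
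isomorphic to the algebra of all operators on a separable Hilbert space. These
isomorphisms are weakly continuous on bounded sets, and we compute ranks
through them. Let $r_i\le\infty$ be the rank of $EC_i$. If $P'\in\LL_n$, then
$P'C_i$ has rank at most $r_i$. As observed in \cite{AT11}, a finite bound on
the rank passes to weak limits, since it amounts to the vanishing of minors.
Hence the range projection $P_i$ of $TC_i$ has rank at most $r_i$, and
$P_i\precsim EC_i$. Take $P=\sum_iP_i$.
\end{proof}

\subsection{Best Approximation by Bundles of Invariant Spaces}\label{existence}

\begin{proof}[Proof of the existence assertions in Theorem~\ref{main}]
Assume first that $\rho$ is concave. For each $f$, the function
$\ET\mapsto\min_j\rho(D(f,T_j))$ is a minimum of concave functions. Hence
$e(\mu,\cdot)$ is concave and continuous on $\KK^l$. By Bauer's principle
\cite{Bau58}, a continuous concave function on a non-empty compact convex
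subset of a Hausdorff locally convex space attains its minimum at an extreme
point. The components of an extreme point of $\KK^l$ are extreme in $\KK$, so
they belong to $\LL_n$ by Lemma~\ref{round}(1). Since $\LL_n\subset\KK$, this
bundle solves Problem~\ref{problem}.

Now let $\rho$ be any loss, and let $\ET$ minimize $e(\mu,\cdot)$ on the
compact set $(\overline{\LL_n})^l\subset\KK^l$. By Lemma~\ref{round}(3), choose
$P_j^d\in\LL_n$ with $T_jZ_d\le P_j^d\le Z_d$. If $\mu$ is carried by a finite
dimensional subspace $W$, let $P_j^c$ be given by Lemma~\ref{round}(2) for
$T_jZ_c$ and $W$. If instead $\HH_c\in\LL_n$, let $P_j^c=Z_c$ and $W=\HH$. In
both cases $V_j=P_j^c+P_j^d$ belongs to $\LL_n$, and
$$D(f,V_j)\le D(f,T_j)\qquad\text{for all }f\in W.$$
So $(V_1,\dots,V_l)$ is a solution. This proves (1), and that (c) implies (a).

Finally, $\ET\mapsto\sup_{f\in X}D(f,\ET)$ is lower semicontinuous, so it also
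has a minimizer on $(\overline{\LL_n})^l$. The same replacement proves the
existence assertions in (3).
\end{proof}

\section{The Non-Concave Case and Data without Optimal Models}
\label{nonexistence}

In this section we assume that $\HH_c\notin\LL_n$. We will build data that
bundles can approximate with a nearly constant error, but never with an exactly
constant one. On a suitable range of values, a loss that is not concave
strictly prefers a constant error, and this will rule out a minimizer.

\subsection{Data that Represent the Trace}

\begin{lemma}\label{test}
Let $Q\in\LL_m$ for some $m$, with $0\ne Q\le Z$ and $\tau(Q)<\infty$.
\begin{enumerate}
\item There are generators $\psi_1,\dots,\psi_m$ of $Q\HH$ such that
$\sum_i\ip{x\psi_i}{\psi_i}=\tau(QxQ)$ for all $x\in\NN$.
\item There is a probability measure $\sigma$, whose support is a countable
compact subset of the unit sphere of $Q\HH$, such that
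$$\int\ip{xh}{h}\,d\sigma(h)=\frac{\tau(QxQ)}{\tau(Q)},\qquad x\in\NN.$$
Moreover, if $y=y^*\in Q\NN Q$ and $\ip{yh}{h}=0$ for $\sigma$-almost every
$h$, then $y=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
An element of $Q\NN Q$ that annihilates a set of generators of $Q\HH$ is zero.
So the diagonal action of $Q\NN Q$ on $(Q\HH)^m$ has a separating vector, and
(F4) gives $\psi_i\in Q\HH$ satisfying the identity in (1). If $Q'$ is the
projection onto $S(\psi_1,\dots,\psi_m)$, that identity gives $\tau(Q-Q')=0$.
Thus $Q'=Q$.

For (2), discard the $\psi_i$ that vanish. Let $(b_k)_{k\ge1}$ be weakly dense
in the self-adjoint part of the unit ball of $Q\NN Q$. Put
$$h_{k,i}^\pm=(Q\pm2^{-k}b_k)^{1/2}\psi_i\ne0,$$
and let $\sigma$ be the sum of the point masses of weight
$2^{-k-1}\|h^\pm_{k,i}\|^2/\tau(Q)$ at $h^\pm_{k,i}/\|h^\pm_{k,i}\|$, over all
$k$, $i$ and both signs. These points tend to $\psi_i/\|\psi_i\|$ as
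$k\to\infty$, so the support is countable and compact. By (1),
$$\sum_i\ip{xh^\pm_{k,i}}{h^\pm_{k,i}}=\tau(QxQ)\pm2^{-k}\tau(b_kQxQ).$$
Summing gives the integral formula, and $x=I$ shows that $\sigma$ is a
probability measure. If $\ip{yh}{h}=0$ at every atom, the last display gives
$\tau(b_ky)=0$ for every $k$. By density $\tau(y^2)=0$, so $y=0$.
\end{proof}

\subsection{Construction of the Data}
The data have two parts. A finite set $A$ forces the $l$ subspaces to stay near
prescribed positions. A measure $\nu$, which is then served by only one of the
subspaces, carries the obstruction.

\begin{proposition}\label{data}
Assume that $\HH_c\notin\LL_n$, and let $l\ge1$ and $t_0,r>0$. There are a
finite set $A\subset\HH$ and a probability measure $\nu$ with countable compact
support $X$ such that:
\begin{enumerate}
\item For every $\eta>0$ there is $\EV\in\LL_n^l$ with $D(\cdot,\EV)\le\eta$ on
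$A$ and $D(\cdot,\EV)\le t_0+\eta$ on $X$.
\item If $\EV\in\LL_n^l$ satisfies $D(\cdot,\EV)\le t_0+r$ on $A$, then
$|D(\cdot,\EV)-t_0|\le r$ on $X$, and
\begin{equation}\label{moments}
\int\big(D(f,\EV)-t_0\big)\,d\nu(f)\ge0,\qquad
\int\big(D(f,\EV)-t_0\big)^2\,d\nu(f)>0.
\end{equation}
\end{enumerate}
\end{proposition}

\begin{proof}
Let $C_0=ZZ_c$. If $C_0\le E$, then $Z_c$ would satisfy condition (iii) of
Lemma~\ref{gen}. Hence $EC_0\ne C_0$. All our data will lie in $C_0\HH$. For
$f\in C_0\HH$ and $P\in\LL_n$ we have $D(f,P)=D(f,PC_0)$ and $PC_0\in\LL_n$. We
may therefore replace $\HH$ by $C_0\HH$ and $E$ by $EC_0$. After this
reduction, $\NN$ has no minimal projections, $\tau$ is faithful on $\NN$,
$\tau(E)<\infty$, $z(E)=I$ and $E\neq I$.

\smallskip
{\em Step 1: auxiliary vectors and subspaces.}
By (F1) there is a non-zero partial isometry $v\in\NN$ with $v^*v\le E$ and
$vv^*\le I-E$. Write $v^*v=q+q'$ with non-zero projections $q,q'\in\NN$, and
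let $R=vq'v^*$. Let $\psi_1,\dots,\psi_n$ be the generators of $E\HH$ given by
Lemma~\ref{test}(1). For $x\ge0$ in $\NN$,
$$\sum_i\ip{x\,vq'\psi_i}{vq'\psi_i}=\tau(q'v^*xvq')=\tau(RxR).$$
In particular some $vq'\psi_i$ is non-zero. Rescaling it, we obtain $u\in R\HH$
and $\beta>0$ such that
\begin{equation}\label{u}
\|u\|^2=t_0,\qquad \ip{xu}{u}\le\tfrac{\beta}{2}\,\tau(RxR)
\quad(0\le x\in\NN).
\end{equation}

For $1\le j\le l$ let $\theta_j=(j-1)/l$, let $U_j=\exp(\theta_j(v-v^*))$, and
let $E_j=U_jEU_j^*$. The $U_j$ are unitary, $E_1=E$ and $E_j\in\LL_n$. The
$E_j$ are distinct, because $EE_jE=E-(\sin\theta_j)^2v^*v$. Since $\tau$ is
faithful and $\tau(E_j)=\tau(E)$,
\begin{equation}\label{maximal}
T\in\KK\text{ and }T\ge E_j\quad\Longrightarrow\quad T=E_j.
\end{equation}
In particular, $E\HH$ is not contained in $E_j\HH$ when $j\ge2$.

Consider the curve $g(t)=\sum_{i=1}^nt^{i-1}\psi_i$, $t\in\R$. By the
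Vandermonde determinant, its values at any $n$ distinct parameters have the
same linear span as the $\psi_i$, and so they generate $E\HH$. Hence, for
$j\ge2$, at most $n-1$ parameters satisfy $g(t)\in E_j\HH$. Choose $m=ln$
distinct parameters $t_1,\dots,t_m$ avoiding all of these, and put
$g_a=\lambda g(t_a)$. If $\lambda$ is large enough, then
\begin{gather}
d(g_a,E_j\HH)\ge3\sqrt{t_0}\qquad(1\le a\le m,\ 2\le j\le l),\label{far}\\
\frac1m\sum_{a=1}^m\ip{xg_a}{g_a}\ge2\beta\,\tau(ExE)\qquad(0\le x\in\NN).
\label{heavy}
\end{gather}
For \eqref{heavy}, write each $\psi_i$ as a linear combination of the $g(t_a)$.
The Cauchy--Schwarz inequality then bounds $\sum_i\|x^{1/2}\psi_i\|^2$ by a
constant, independent of $x$, times $\sum_a\|x^{1/2}g(t_a)\|^2$.

\smallskip
{\em Step 2: a sequence of candidates.}
By repeated splitting, choose non-zero projections
$q\ge q_1\ge q_2\ge\cdots$ in $\NN$ with $\tau(q_k)\to0$. Their infimum has
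trace zero, so $q_k\to0$ strongly. Set
$$F_k=E-q_k,\quad Q_k=q_k+vq_kv^*,\quad
\varepsilon_k=\sqrt{\beta\tau(Q_k)},\quad
c_k=\sqrt{1-\varepsilon_k^2/(2t_0)}.$$
We consider only $k$ so large that $\varepsilon_k^2<2t_0$. The projections
$F_k$, $Q_k$ and $R$ are mutually orthogonal, $Q_k\in\LL_{2n}$, and
\begin{equation}\label{budget}
\tau(E)=\tau(F_k)+\tfrac12\tau(Q_k),\qquad
\tfrac12\varepsilon_k^2+c_k^2t_0=t_0.
\end{equation}
Let $\sigma_k$ be the measure given by Lemma~\ref{test}(2) for $Q_k$. Let
$\nu_k$ be the distribution of
\begin{equation}\label{f}
f=s_1F_kg_a+s_2\varepsilon_kh+c_ku,
\end{equation}
where $s_1,s_2,a,h$ are independent, $s_1$ and $s_2$ are uniform in $\{-1,1\}$,
$a$ is uniform in $\{1,\dots,m\}$, and $h$ has distribution $\sigma_k$. The
support $X_k$ of $\nu_k$ consists of the vectors \eqref{f} with $h$ in the
support of $\sigma_k$, so it is countable and compact. Let
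$$A_k=\{kF_kg_a:1\le a\le m\}\cup\{kU_jg_a:1\le a\le m,\ 2\le j\le l\}.$$

Property (1) holds for every $k$. Indeed, $T=F_k+\frac12Q_k$ belongs to $\KK$,
because it is the average of $E$ and the equivalent projection $F_k+vq_kv^*$.
We have $D(kF_kg_a,T)=0$, and \eqref{budget} gives $D(\cdot,T)=t_0$ on $X_k$.
By Lemma~\ref{round}(2), $T$ is the limit of a sequence $P_i\in\LL_n$. Then
$D(\cdot,P_i)\to D(\cdot,T)$ uniformly on $A_k\cup X_k$. So the bundle
$(P_i,E_2,\dots,E_l)$ satisfies (1) for large $i$.

\smallskip
{\em Step 3: the choice of $k$.}
We claim that for some $k$, every bundle $\EV$ with $D(\cdot,\EV)\le t_0+r$ on
$A_k$ has a component $P$ such that
\begin{equation}\label{single}
D(f,\EV)=D(f,P)\in[t_0-r,t_0+r]\qquad\text{for all }f\in X_k.
\end{equation}
Otherwise, take for each $k$ a bundle $\EV^k$ that violates the claim. Along a
subsequence, $\EV^k\to\ET\in\KK^l$. At the points $F_kg_a$ and $U_jg_a$,
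$j\ge2$, we have $D(\cdot,\EV^k)\le(t_0+r)/k^2$. Since $F_kg_a\to g_a=U_1g_a$,
it follows from \eqref{lip} that $D(U_jg_a,\ET)=0$ for all $a$ and all
$1\le j\le l$.

Fix $j$. Each of the $ln$ vectors $U_jg_a$ is fixed by some component of $\ET$.
So one component $T_i$ fixes $U_jg_a$ for $n$ different indices $a$. These
vectors generate $E_j\HH$, and $T_i$ commutes with $\pi$. Hence $T_iE_j=E_j$,
which implies $T_i\ge E_j$. By \eqref{maximal}, $T_i=E_j$. As the $E_j$ are
distinct, we may reorder the components so that $V_j^k\to E_j$ for every $j$.

The vector \eqref{f} is within distance
$\max_a\|q_kg_a\|+\varepsilon_k+(1-c_k)\|u\|$ of $s_1g_a+u$, and this bound
tends to $0$. By \eqref{u} and \eqref{far},
$$D(\pm g_a+u,E_1)=t_0,\qquad D(\pm g_a+u,E_j)\ge4t_0\quad(j\ge2).$$
There are finitely many points $\pm g_a+u$. So \eqref{lip} gives, along the
subsequence,
$$\sup_{f\in X_k}|D(f,V_1^k)-t_0|\to0,\qquad
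\liminf_k\inf_{f\in X_k}D(f,V_j^k)\ge4t_0\quad(j\ge2).$$
Thus $\EV^k$ satisfies \eqref{single} with $P=V_1^k$ for large $k$, a
contradiction. We fix $k$ as in the claim and drop it from the notation
$A_k,X_k,\nu_k,\sigma_k,F_k,Q_k,\varepsilon_k,c_k$.

\smallskip
{\em Step 4: the two inequalities.}
By \eqref{single}, it remains to prove \eqref{moments} with $\EV$ replaced by
an arbitrary $P\in\LL_n$. Put $B=I-F-Q$, so that $R\le B$, and let
$$\alpha_1=\tau(F(I-P)F),\qquad\alpha_2=\tau(BPB).$$
We have $\tau(FPF)+\tau(QPQ)+\tau(BPB)=\tau(P)\le\tau(E)$. By \eqref{budget},
this gives
$$\tau(Q(I-P)Q)\ge\tfrac12\tau(Q)-\alpha_1+\alpha_2.$$
Also $\tau(RPR)=\tau(PRP)\le\tau(PBP)=\alpha_2$. When we integrate $D(f,P)$,
the random signs in \eqref{f} cancel the cross terms. We apply \eqref{heavy}
with $x=F(I-P)F$, then Lemma~\ref{test}(2) and \eqref{u}, and obtain
\begin{align*}
\int D(f,P)\,d\nu(f)
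&\ge2\beta\alpha_1+\beta\,\tau(Q(I-P)Q)+c^2t_0-\tfrac\beta2\,\tau(RPR)\\
&\ge t_0+\beta\alpha_1+\tfrac\beta2\,\alpha_2.
\end{align*}
This proves the first inequality in \eqref{moments}.

If the second one fails, then $D(\cdot,P)=t_0$ almost everywhere, and so
$\alpha_1=\alpha_2=0$. By faithfulness, $(I-P)F=0$ and $PB=0$. Hence $P=F+P'$
for a projection $P'\le Q$. For $f$ as in \eqref{f} we then have
$$D(f,P)-t_0=\varepsilon^2\ip{(\tfrac12Q-P')h}{h}.$$
Lemma~\ref{test}(2) now gives $P'=\frac12Q$. This is impossible, since $P'$ is
a projection and $Q\neq0$.
\end{proof}

\subsection{Non-Existence of Optimal Bundles}

\begin{proof}[End of the proof of Theorem~\ref{main}]
Clearly (a) implies (b). To see that (b) implies (c), assume that
$\HH_c\notin\LL_n$ and that $\rho$ is not concave. Then there is an interval
$[a,b]\subset[0,\infty)$ on which $\rho$ lies somewhere strictly below its
chord $L$. For small $\kappa>0$, the function
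$\rho(t)-L(t)+\kappa(t-a)(b-t)$ takes a negative value on $[a,b]$, and it
vanishes at $a$ and $b$. So it attains its minimum on $[a,b]$ at an interior
point $t_0$. Expanding the quadratic around $t_0$, we find $s\in\R$ and
$0<r\le t_0$ with
\begin{equation}\label{support}
\rho(t)\ge\rho(t_0)+s(t-t_0)+\kappa(t-t_0)^2\qquad(|t-t_0|\le r).
\end{equation}
Since $\rho$ is non-decreasing, the choice $t=t_0-r$ shows that $s>0$. Hence
$\rho(t_0+r)>\rho(t_0)$.

Take $A$, $\nu$ and $X$ from Proposition~\ref{data}, and let $\mu$ be the sum
of $\nu$ and the counting measure of $A$. By part (1) of the proposition and
the continuity of $\rho$, the infimum of $e(\mu,\cdot)$ on $\LL_n^l$ is at most
$\rho(t_0)$. Let $\EV$ be any bundle. If $D(f,\EV)>t_0+r$ for some $f\in A$,
then $e(\mu,\EV)\ge\rho(t_0+r)>\rho(t_0)$. Otherwise part (2) applies, and
\eqref{support} and \eqref{moments} give
$$e(\mu,\EV)\ge\int\rho(D(f,\EV))\,d\nu(f)>\rho(t_0).$$
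So Problem~\ref{problem} has no solution for $\mu$, nor for $\mu/\mu(\HH)$.
This proves (2).

For (3), assume that $\HH_c\notin\LL_n$ and apply Proposition~\ref{data} with
$t_0=r=1$. The infimum of $e_\infty(A\cup X,\cdot)$ is at most $1$. If a bundle
had $e_\infty(A\cup X,\EV)\le1$, the first inequality in \eqref{moments} would
force $D(\cdot,\EV)=1$ almost everywhere with respect to $\nu$. This
contradicts the second inequality.
\end{proof}

\section{Applications to Signal Models}\label{models}

\subsection{Shift-Invariant Spaces}
Let $\Z^d$ act on $L^2(\R^d)$ by translations. An irreducible subspace would be
spanned by a joint eigenfunction. Such a function has periodic modulus, so it
is zero. Hence $\HH_c=L^2(\R^d)$. This space is not finitely generated, since
its fibers $\ell^2(\Z^d)$ are infinite dimensional, while those of a space with
$n$ generators have dimension at most $n$ (see \cite{Bow00}). The loss
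$\rho(t)=t^{p/2}$ is concave exactly when $p\le2$. Theorem~\ref{main} therefore
gives the following sharp form of \cite[Theorem 3.3]{ACM08}.

\begin{corollary}\label{sis}
Let $n,l\ge1$ and $0<p<\infty$. Consider the infimum of
$$\int\min_{1\le j\le l}d^p(f,V_j)\,d\mu(f)$$
over all shift-invariant spaces $V_1,\dots,V_l\subset L^2(\R^d)$ with at most
$n$ generators.
\begin{enumerate}
\item If $p\le2$, it is attained for every probability measure $\mu$ with
$\int\|f\|^p\,d\mu<\infty$.
\item If $p>2$, it is attained for every finitely supported $\mu$, and it is
not attained for some probability measure with countable compact support.
\end{enumerate}
There is also a compact set of signals for which no such bundle minimizes the
worst-case error.
\end{corollary}

Part (2) also shows that the hypothesis of Theorem~\ref{transfer} cannot be
checked on finite data sets alone.

\subsection{Other Invariances}
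Every family of unitary operators generates a group. Hence optimal bundles
exist for all finite data, and for all data measures when the loss is concave,
in each of the following settings:
\begin{enumerate}
\item spaces invariant under a crystallographic group, split or not;
\item spaces in $L^2(\R^2)$ invariant under integer translations and integer
shears, an example that appears in \cite{BCHM20a} and falls outside the
hypotheses of the approximation theorem proved there;
\item Gabor spaces in $L^2(\R)$ with at most $n$ windows over any lattice
$a\Z\times b\Z$, including those with $ab$ irrational.
\end{enumerate}
The concave losses include $\min(t,1)$ and $\log(1+t)$, which are used for data
with outliers.

If $\pi$ is a continuous representation of a compact group, then
$\HH_c=\{0\}$. In that case optimal bundles exist for every loss and every data
measure. The trivial group gives the subspaces of dimension at most $n$.

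\begin{remark}
Theorem 3.8 in the arXiv version of \cite{AT11} derives the MAP for abelian
groups from a stronger assertion: that every $T\in\overline{\LL_n}$ satisfies
$T\le P$ for some $P\in\LL_n$. By Section~\ref{existence}, this assertion holds
when $\HH_c\in\LL_n$. It fails in all other cases, since it implies that
Problem~\ref{problem} is solvable for every loss and every data measure. For a
direct example, let $\Z$ act on $L^2(\mathbb T,\mathbb C^2)$ by multiplication
by the powers of $\omega\in\mathbb T$. The projections
$$P_k(\omega)=\frac12\begin{pmatrix}1&\omega^{-k}\\ \omega^k&1\end{pmatrix}$$
belong to $\LL_1$ and converge weakly to $\frac12I$. The only projection above
$\frac12I$ is $I$, which is not in $\LL_1$. We have not used that assertion.
The MAP stated in \cite{AT11} is correct, by Theorem~\ref{main}(1).
\end{remark}

\section{Conclusions}

Theorem~\ref{transfer} shows that the reduction from a union of subspaces to a
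single subspace needs neither finite data nor a quadratic error.
Theorem~\ref{main} removes the MAP hypothesis for invariant spaces with a
bounded number of generators. It also determines the representations and losses
for which every distribution has an optimal model, and the answer does not
depend on the number of subspaces.

Some questions remain. Our existence proofs use compactness and extreme points,
so they do not give formulas for the generators such as those of
\cite{ACHM07,BCHM20a}. Theorem~\ref{main} is proved for complex spaces, and we
have not treated orthogonal representations on real ones. Finally, it would be
of interest to find the corresponding criterion for spaces with extra
invariance \cite{CM16}, where the generators are counted with respect to a
subgroup of the group of symmetries.

\end{document}
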